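# A short proof of the nonnegativity of $L(\frac12,\pi)$ for symplectic $\pi$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Lapid and Rallis that $L(\frac12,\pi)\ge0$ for every symplectic cuspidal representation $\pi$ of ${\rm GL}_n$ over a number field. Their analysis of induced representations is replaced by a Fourier transform between symmetric and alternating matrices.

## 1. Introduction

Fix a number field $F$ with adèle ring $\mathbb A$, and a unitary cuspidal automorphic representation $\pi$ of ${\rm GL}_n(\mathbb A)$. One calls $\pi$ *symplectic* when $s=1$ is a pole of the partial exterior square $L$-function $L^S(s,\pi,\wedge^2)$. For such $\pi$, the Riemann hypothesis would force $L(s,\pi)$ to be positive for all real $s>\frac12$. Lapid and Rallis ([LR03]) proved the resulting inequality at the endpoint unconditionally.

**Theorem 1.** *If $\pi$ is symplectic, then $L(\frac12,\pi)\ge0$. The same holds after any finite set of Euler factors is removed.*

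The purpose of this paper is to give a simpler proof, with no restriction on $F$, on $n$ or on the local components of $\pi$. Lapid extended the original method to Rankin–Selberg $L$-functions ([Lap03]). Period formulas give another approach to such inequalities, under local hypotheses (see for example [Zha14]).

The $L$-function of a generic cuspidal representation of ${\rm SO}(2n+1)$ is, place by place, a product of $L$-functions of symplectic cuspidal representations ([CKPS01], [GRS01], [JiS04]). So, as in [LR03], Theorem 1 has the following consequence.

**Theorem 2.** *The partial and the completed standard $L$-functions of a generic cuspidal representation of ${\rm SO}(2n+1,\mathbb A)$ are nonnegative at $s=\frac12$.*

The global part of our argument is that of Lapid and Rallis. Induce $\pi$ from the Siegel parabolic subgroups of ${\rm SO}(2n)$ and ${\rm Sp}_n$. In both cases the residue of the intertwining operator at $s=\frac12$ is positive semi-definite. For a large finite set $S$ of places, this says that
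$$
r_{-1}\prod_{v\in S}B_v^{\rm SO}\ge0,\qquad
r_{-1}\,\frac{L^S(\frac12,\pi)}{L^S(\frac32,\pi)}\prod_{v\in S}B_v^{\rm Sp}\ge0 .
$$
Here $r_{-1}$ is a nonzero constant, and the $B_v$ are the forms defined by the local intertwining integrals. The difficulty lies in the signs of these forms. In [LR03] each sign is determined separately. This requires Shahidi's normalizing factors and local coefficients, $R$-groups, reducibility theorems for classical groups, a description of the Langlands quotient, and several deformations.

However, only the ratio of the two signs matters, and it can be computed directly. The forms $B_v^{\rm Sp}$ and $B_v^{\rm SO}$ are integrals of matrix coefficients of $\pi_v$ over symmetric and over alternating matrices. These two spaces annihilate each other under the trace pairing. The Godement–Jacquet functional equation therefore expresses the Fourier transform of the kernel of $B_v^{\rm Sp}$ as $\varepsilon(\frac12,\pi_v,\psi_v)$ times an integral $j(T)$ over alternating matrices (Proposition 1). An unfolding shows that $j(T)$ has the sign of $B_v^{\rm SO}$ (Proposition 2). Thus the ratio is the local root number, and the global functional equation finishes the proof.

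The local argument is the same at all places and uses none of the tools listed above. Besides the functional equation, it needs standard estimates for spherical functions, the bound $\frac12$ on the exponents of a generic unitary representation, and the temperedness criterion of Cowling, Haagerup and Howe. Since the individual signs are never computed, it does not give the separate result of [LR03] on the root numbers of $\wedge^2$ and ${\rm sym}^2$.

The local ideas come from the theta correspondence for ${\rm O}(2n)\times{\rm Sp}_n$, although no theorem about that correspondence is used. Ichino ([Ich04]; see also [GI16]) compared intertwining operators on the two members of a dual pair by means of the Godement–Jacquet equation, and Proposition 1 is in that spirit. Its proof uses the interchange of integrals familiar from Tate's thesis. The integral in Lemma 3 is the one introduced by Li ([Li89]). The proof of its positivity adapts an argument of Harris, Li and Sun ([HLS11]), together with the device of splitting off a tempered factor of the Weil representation (see [He03] and [BMSZ, §6]).

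## 2. The setup

In this section we deduce Theorem 1 from two local statements, Lemmas 1 and 2, whose proofs occupy §3.

Let $\pi$ be symplectic. Then $\pi$ is self-dual with trivial central character, $n$ is even, and $L^S(s,\pi,\wedge^2)$ is holomorphic for ${\rm Re}\,s>1$ ([JS90]). The function $L(s,\pi)$ is entire and satisfies $L(s,\pi)=\varepsilon(s,\pi)L(1-s,\pi)$ ([GJ72]). Its Euler product converges absolutely for ${\rm Re}\,s>1$ ([JS81]).

Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$. Let $S$ be a finite set of places containing the archimedean ones and those where $\pi$ or $\psi$ ramifies. Put $\varepsilon_v=\varepsilon(\frac12,\pi_v,\psi_v)$.

By self-duality and multiplicity one, $(\iota\varphi)(a)=\varphi({}^ta^{-1})$ defines a unitary operator on the space of $\pi$. It satisfies
$$
\iota\,\pi(a)=\pi({}^ta^{-1})\,\iota. \tag{1}
$$
By Schur's lemma $\iota=\otimes_v\iota_v$, where each $\iota_v$ is unitary and satisfies (1), and $\iota_v$ fixes the spherical vector for $v\notin S$.

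For a square matrix $a$ we abbreviate $|\det a|$ to $|a|$. Let ${\rm Sym}$ and ${\rm Alt}$ be the spaces of symmetric and of alternating $n\times n$ matrices. For $n\times2n$ matrices $x=(x_1,x_2)$ and $y=(y_1,y_2)$ define the $n\times n$ matrix
$$
\langle x,y\rangle=x_2\,{}^ty_1\pm x_1\,{}^ty_2 .
$$
Let $G\subset{\rm SL}_{2n}$ be the group which preserves this pairing under right multiplication. The two cases are as follows.

| sign | $G$ | $\mathcal U$ | $\rho$ |
|---|---|---|---|
| $+$ | ${\rm SO}(2n)$ | ${\rm Alt}$ | $(n-1)/2$ |
| $-$ | ${\rm Sp}_n$ | ${\rm Sym}$ | $(n+1)/2$ |

Let $K$ be the standard maximal compact subgroup, local or adelic according to context. Put
$$
m(a)=\begin{pmatrix}{}^ta^{-1}&0\\0&a\end{pmatrix},\qquad
U=\left\{\begin{pmatrix}1&X\\0&1\end{pmatrix}:X\in\mathcal U\right\},\qquad
w=\begin{pmatrix}0&\pm1\\1&0\end{pmatrix}.
$$
The Siegel parabolic subgroup is $P=m({\rm GL}_n)U$, and $w\in G$ because $n$ is even. The stabilizer of $x_0=(0,1)$ is $U$, so we identify $U\backslash G$ with $\mathcal X=x_0G$. We have $x_0m(a)=ax_0$ and $x_0wU=\{(1,X):X\in\mathcal U\}$.

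Both globally and locally, we realize the induced representation $I(\pi,s)$ on the smooth functions $f$ from $\mathcal X$ to the space of $\pi$ such that
$$
f(ax)=|a|^{-s-\rho}\pi(a)f(x),\qquad a\in{\rm GL}_n .
$$
These spaces are identified for different $s$ by restriction to $x_0K$. For $K$-finite $f$ consider the Eisenstein series $\sum_{\gamma\in P(F)\backslash G(F)}f(x_0\gamma g)(1)$. Since
$$
(1,X)\,m(a)={}^ta^{-1}(1,{}^taXa), \tag{2}
$$
the intertwining operator in its constant term is
$$
[M(s)f](x_0g)=\iota\int_{\mathcal U(\mathbb A)}f((1,X)g)\,dX .
$$
We need one fact from Langlands' theory of Eisenstein series ([MW95, IV.3]; it also follows from the Maass–Selberg relations, [Art80, §4]). The function
$$
(M(s)f,f)=\int_K\big([M(s)f](x_0k),f(x_0k)\big)\,dk
$$
is meromorphic, has at most a simple pole at $s=\frac12$, and satisfies
$$
\operatorname*{res}_{s=1/2}\,(M(s)f,f)\ge0. \tag{3}
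$$
Indeed, up to a positive constant this residue is the squared $L^2$-norm of the residue of the Eisenstein series.

For $f,f'\in I(\pi_v,s)$ define
$$
B^G_{v,s}(f,f')=\int_{K}\int_{\mathcal U(F_v)}\big(\iota_vf((1,X)k),f'(x_0k)\big)\,dX\,dk, \tag{4}
$$
and write $B_v^G=B^G_{v,1/2}$. Suppose that $f=\otimes f_v$, with $f_v$ the normalized spherical vector for $v\notin S$. The Gindikin–Karpelevich formula ([Lan71]) gives, for ${\rm Re}\,s$ large,
$$
(M(s)f,f)=C\,r^G(s)\prod_{v\in S}B^G_{v,s}(f_v,f_v), \tag{5}
$$
where $C>0$ is a constant and
$$
r^{\rm SO}(s)=\frac{L^S(2s,\pi,\wedge^2)}{L^S(2s+1,\pi,\wedge^2)},\qquad
r^{\rm Sp}(s)=r^{\rm SO}(s)\,\frac{L^S(s,\pi)}{L^S(s+1,\pi)} .
$$

**Lemma 1.** *The integral (4) converges absolutely and is holomorphic in $s$ in an open half-plane containing ${\rm Re}\,s\ge\frac12$. The form $B_v^G$ is continuous and nonzero. For real $s\ge\frac12$, the factor $L(s,\pi_v)$ is finite and positive.*

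**Lemma 2.** *Let $b\in\mathbb C^*$, and suppose that $b^{-1}B_v^{\rm SO}$ is positive semi-definite. Then $B_v^{\rm Sp}(f,f)=\varepsilon_v\,b$ for some $f$.*

### 2.1. Proof of Theorem 1

By Lemma 1, the identity (5) persists near $s=\frac12$. The $K$-finite vectors are dense, so by polarization we can choose $K$-finite $f_v$ with
$$
b_v=B_v^{\rm SO}(f_v,f_v)\ne0,\qquad v\in S.
$$
Since $\pi$ is symplectic, $r^{\rm SO}(s)$ has a pole at $\frac12$. By (5) this pole is simple, and by (3) its residue $r_{-1}$ satisfies
$$
r_{-1}\prod_{v\in S}b_v>0. \tag{6}
$$
Now vary one $f_v$ and keep the others fixed. Then (3) and (6) show that $b_v^{-1}B_v^{\rm SO}$ is positive semi-definite on $K$-finite vectors, hence on all vectors by continuity.

For ${\rm Sp}_n$, (3) and (5) give
$$
r_{-1}\,\frac{L^S(\frac12,\pi)}{L^S(\frac32,\pi)}\prod_{v\in S}B_v^{\rm Sp}(f_v,f_v)\ge0,
$$
again for all smooth $f_v$ by continuity. Insert the vectors provided by Lemma 2 and divide by (6). The value $L^S(\frac32,\pi)$ is an absolutely convergent product of positive factors, and $L(\frac12,\pi_v)>0$ for every $v$. We obtain
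$$
0\le\Big(\prod_{v\in S}\varepsilon_v\Big)L(\tfrac12,\pi)=\varepsilon(\tfrac12,\pi)L(\tfrac12,\pi)=L(\tfrac12,\pi).
$$
The assertion about partial $L$-functions follows from the positivity of the local factors. $\square$

## 3. Local analysis

From now on $F$ is a completion of the number field, with its normalized absolute value, and we omit the index $v$. Thus $\pi$ is an irreducible generic unitary self-dual representation of ${\rm GL}_n(F)$. Let $V$ be its space of smooth vectors. We allow $\iota$ to be any nonzero multiple of $\iota_v$.

If $F$ is archimedean, spaces of smooth vectors carry their Fréchet topology. Otherwise, "smooth" means locally constant, and a "bounded" set of vectors is a bounded subset of a finite-dimensional subspace. Compact groups have volume one, and $K_0$ is the standard maximal compact subgroup of ${\rm GL}_n(F)$.

### 3.1. A majorant

For $\mu\in\mathbb R^n$ define a function on ${\rm GL}_n$ or on $G$ through the Iwasawa decomposition:
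$$
\chi_\mu(utk)=\delta(t)^{1/2}\prod_{i=1}^n|t_i|^{\mu_i}.
$$
Here $\delta$ is the modulus function of the standard Borel subgroup, and $t_1,\dots,t_n$ are the first $n$ diagonal entries of $t$. The average of $\chi_0$ over left translations by the maximal compact subgroup is Harish-Chandra's function $\Xi$.

Recall that a unitary representation is *tempered* if it is weakly contained in the regular representation. We use the following general facts.

**(A)** A unitary representation is tempered if it has a dense subspace of vectors whose coefficients lie in $L^{2+\epsilon}$ for every $\epsilon>0$ ([CHH88, Theorem 1]).

**(B)** In a tempered representation, the coefficient of two spherical unit vectors is bounded in absolute value by $\Xi$. Coefficients of smooth vectors are $\ll\Xi$, uniformly for vectors in a bounded set ([CHH88, Theorem 2], [Sun09]).

**(C)** On $G$, the functions $\Xi^{2+\epsilon}$ and $\Xi^2\|\cdot\|^{-\epsilon}$ are integrable for every $\epsilon>0$. Here $\|\cdot\|$ is the operator norm in any algebraic representation with finite kernel (Harish-Chandra; see [Wall88], [Wald03]).

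**(D)** A generic irreducible unitary representation of ${\rm GL}_n(F)$ is parabolically induced from $\bigotimes_i\tau_i|\det|^{s_i}$, with $\tau_i$ tempered on ${\rm GL}_{n_i}$ and $-\frac12<s_i<\frac12$. The vector $\lambda\in\mathbb R^n$ which lists each $s_i$ with multiplicity $n_i$ is a permutation of $-\lambda$ ([Tad86], [Vog86]).

Let $\lambda$ be attached to $\pi$ by (D), and put
$$
\beta=\max_i|\lambda_i|<\tfrac12,\qquad \xi(a)=\int_{K_0}\chi_\lambda(ka)\,dk .
$$
The spherical function $\xi$ is positive and invariant under the center, and
$$
\xi(a^{-1})=\xi({}^ta)=\xi(a),\qquad \int_{K_0}\xi(akb)\,dk=\xi(a)\xi(b). \tag{7}
$$
Also $\xi(ab)\asymp\xi(a)$ for $b$ in a compact set. Write a coefficient of the induced representation in (D) as an integral over $K_0$, and apply (B) to $\bigotimes\tau_i$. This gives
$$
|(\pi(a)e,e')|\ll\xi(a), \tag{8}
$$
uniformly for $e,e'$ in a bounded subset of $V$.

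For real $s>\beta$ put $\mu=(s+\lambda_i)_i$ and define a function on $\mathcal X$ by
$$
\xi_s(ax_0k)=|a|^{-s-\rho}\xi(a),\qquad\text{so that}\qquad
\xi_s(x_0g)=\int_{K_0}\chi_\mu(m(l)g)\,dl .
$$
Since $m(l)w=w\,m({}^tl^{-1})$, and conjugation by $m(K_0)$ preserves the measure on $U$, we have
$$
\int_{\mathcal U}\xi_s((1,X))\,dX=\int_U\chi_\mu(wu)\,du<\infty. \tag{9}
$$
The last integral is a Gindikin–Karpelevich integral, which converges because all $\mu_i$ are positive ([Lan71]).

For Schwartz functions $\Phi$ on $\mathcal U$ and $\phi$ on $M_n(F)$, and for $s>\beta$, we also have
$$
\int_{\mathcal U}|\Phi(X)|\,\xi(X)|X|^{s-\rho}\,dX<\infty,\qquad
\int_{{\rm GL}_n}|\phi(b)|\,\xi(b)|b|^{s+\frac{n-1}2}\,d^\times b<\infty. \tag{10}
$$
To see the first, substitute $X^{-1}$ for $X$ in (9). We have $d(X^{-1})=|X|^{-2\rho}dX$ and $(1,X^{-1})=X^{-1}(X,1)$, so $\xi_s((1,X^{-1}))\asymp|X|^{s+\rho}\xi(X)$ for bounded $X$. Thus $\xi(X)|X|^{s-\rho}$ is locally integrable. Being homogeneous, it is integrable against any Schwartz function. For the second, majorize $|\phi|$ by a rapidly decreasing bi-$K_0$-invariant function and replace $\xi$ by $\chi_\lambda$. The Iwasawa decomposition then leaves Tate integrals with the positive exponents $s+\lambda_i$.

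### 3.2. Proof of Lemma 1

Let $s>\beta$ and $g\in G$. Write $(1,X)\in bx_0K$ and $x_0kg\in ax_0K$. By (1), (7) and (8),
$$
\big|\big(\iota f((1,X)k),f'(x_0kg)\big)\big|\ll|ab|^{-s-\rho}\,\xi({}^tb\,a).
$$
By (2), the substitution $X\mapsto{}^tlXl$ with $l\in K_0$ replaces ${}^tb$ by ${}^tb\,l$. Hence, when integrating the right-hand side over $X$, we may average over $l$ and use (7). By (9) the result is $\ll\xi_s(x_0kg)$. Integration over $k$ gives
$$
|B^G_s(f,gf')|\ll\int_K\chi_\mu(kg)\,dk, \tag{11}
$$
uniformly for $f,f'$ in a bounded set. The case $g=1$ proves absolute convergence and continuity. The same estimate holds locally uniformly for complex $s$ with ${\rm Re}\,s>\beta$, which gives holomorphy.

Next we rewrite $B^G$. For a function $\Lambda$ on $\mathcal X$ with $\Lambda(ax)=|a|^{-2\rho}\Lambda(x)$, let
$$
\oint\Lambda(x)\,dx=\int_K\Lambda(x_0k)\,dk=\int_{\mathcal U}\Lambda((1,X))\,dX
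$$
be the usual $G$-invariant integral over $P\backslash G$. The second equality normalizes $dX$. Then
$$
B^G(f,f')=\oint\!\!\oint\big(\pi(\langle y,x\rangle)\,\iota f(x),f'(y)\big)\,|\langle y,x\rangle|^{\frac12-\rho}\,dx\,dy. \tag{12}
$$
Indeed, by (1) the integrand has the required homogeneity in both variables. Taking $y=x_0k$ and $x=(1,X)k$, for which $\langle y,x\rangle=1$, we recover (4). In particular $B^G$ is $G$-invariant.

For $e\in V$ put $c(a)=(\pi(a)\iota e,e)$. For $\alpha\in C_c^\infty(\mathcal U)$ let $f_\alpha\in I(\pi,\frac12)$ be supported in the open cell, with $f_\alpha((1,X))=\alpha(X)e$. Since $\langle(1,X'),(1,X)\rangle=X'-X$,
$$
B^G(f_\alpha,f_{\alpha'})=\iint_{\mathcal U\times\mathcal U}c(X'-X)\,|X'-X|^{\frac12-\rho}\,\alpha(X)\overline{\alpha'(X')}\,dX\,dX'. \tag{13}
$$
As $n$ is even, $\mathcal U$ contains an invertible matrix $X_0$. As $\pi(X_0)\iota\ne0$, we can choose $e$ with $c(X_0)\ne0$. Then (13) is nonzero for bump functions $\alpha$ and $\alpha'$ concentrated near $0$ and $X_0$. By polarization,
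$$
B^G(f_\alpha,f_\alpha)\ne0\quad\text{for some $e$ and $\alpha$.} \tag{14}
$$

Finally, by (8) and (10) the Godement–Jacquet zeta integrals of $\pi$ converge for ${\rm Re}\,s>\beta$, so $L(s,\pi)$ has no pole there. It is therefore a product of factors $(1-zq^{-s})^{-1}$ with $|z|\le q^\beta$, where $q$ is the size of the residue field, or of factors $\Gamma_{\mathbb R}(s+z)$ with ${\rm Re}\,z\ge-\beta$. The multiset of the $z$'s is stable under complex conjugation, because $\bar\pi\simeq\tilde\pi\simeq\pi$. For $s>\beta$, each real $z$ and each conjugate pair contributes a positive number. $\square$

### 3.3. The symplectic group

Fix $e\in V$, and keep the notation $c$ and $f_\alpha$. For $T\in{\rm Sym}$ define
$$
j(T)=\int_{\rm Alt}(\iota\pi(T+Y)e,e)\,|T+Y|^{-n/2}\,dY=\int_{\rm Alt}c((T+Y)^{-1})\,|T+Y|^{-n/2}\,dY. \tag{15}
$$
The two integrals agree by (1) and the substitution $Y\mapsto-Y$. By (8) they are majorized by a multiple of
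$$
j^*(T)=\int_{\rm Alt}\xi(T+Y)\,|T+Y|^{-n/2}\,dY .
$$
Put $\hat\phi(Z)=\int_{M_n}\phi(W)\psi({\rm tr}\,ZW)\,dW$, using the self-dual measure. We normalize $dT$ so that this measure is $dT\,dY$ on $M_n={\rm Sym}\oplus{\rm Alt}$. For $\alpha\in C_c^\infty({\rm Sym})$ put $\hat\alpha(T)=\int_{\rm Sym}\alpha(X)\psi({\rm tr}\,TX)\,dX$. Let $\varepsilon=\varepsilon(\frac12,\pi,\psi)$.

**Proposition 1.** *The function $j^*$ is integrable against every Schwartz function on ${\rm Sym}$, and*
$$
B^{\rm Sp}(f_\alpha,f_\alpha)=\varepsilon\int_{\rm Sym}|\hat\alpha(T)|^2\,j(T)\,dT .
$$

*Proof.* Let $\Phi$ and $\phi$ be Schwartz functions on ${\rm Sym}$ and on $M_n$. For $Z\in M_n$ put
$$
\Psi(Z)=\int_{\rm Sym}\Phi(X)\psi(-{\rm tr}\,ZX)\,dX .
$$
This depends only on the symmetric part of $Z$. For $a\in{\rm GL}_n$, Fourier inversion for $W\mapsto\phi(aW)$ gives
$$
\int_{\rm Sym}\Phi(X)\phi(aX)\,dX=|a|^{-n}\int_{M_n}\Psi(Z)\hat\phi(Za^{-1})\,dZ .
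$$
Multiply by $D(a^{-1})|a|^{n/2}$, where $D$ is a continuous function on ${\rm GL}_n$, and integrate over $a$. Substituting $b=aX$ on the left and $b=Za^{-1}$ on the right, we get
$$
\int_{\rm Sym}\frac{\Phi(X)}{|X|^{n/2}}\int_{{\rm GL}_n}\phi(b)D(Xb^{-1})|b|^{n/2}\,d^\times b\,dX
=\int_{M_n}\frac{\Psi(Z)}{|Z|^{n/2}}\int_{{\rm GL}_n}\hat\phi(b)D(Z^{-1}b)|b|^{n/2}\,d^\times b\,dZ. \tag{16}
$$
This holds if all the functions are nonnegative, or if both double integrals converge absolutely.

First take $D=\xi$. Let $\Phi$ and $\phi$ be the standard Gaussians, or the characteristic functions of the integral matrices. Then all the functions are nonnegative, $\Psi(0)>0$, and $\phi$, $\hat\phi$ are bi-$K_0$-invariant. By (7) and (10), the inner integrals are finite positive constants times $\xi(X)$ and $\xi(Z)$, and the left-hand side is finite. Hence $j^*$ is integrable near $0$. Since $j^*$ is homogeneous, the first assertion follows.

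Now take $D=c$, $\phi\in C_c^\infty({\rm GL}_n)$ and $\Phi(X)=\int\alpha(X')\overline{\alpha(X'+X)}\,dX'$, so that $\Psi(T+Y)=|\hat\alpha(T)|^2$. Majorize $|\phi|$ and $|\hat\phi|$ by rapidly decreasing bi-$K_0$-invariant functions. Then (7), (8), (10) and the first assertion show that both sides of (16) converge absolutely.

Since $\tilde\pi\simeq\pi$ and $L(\frac12,\pi)$ is finite, the local functional equation of [GJ72] at $s=\frac12$ reads
$$
\int\hat\phi(b)\,c(gb)\,|b|^{n/2}\,d^\times b=\varepsilon\,c_\phi(g),\qquad
c_\phi(g):=\int\phi(b)\,c(gb^{-1})\,|b|^{n/2}\,d^\times b .
$$
(In the archimedean case it extends from $K_0$-finite vectors and polynomial multiples of Gaussians to the present data by continuity, using (8) and (10).) Thus (16) becomes
$$
\int_{\rm Sym}\Phi(X)\,c_\phi(X)\,|X|^{-n/2}\,dX=\varepsilon\int_{M_n}\Psi(Z)\,c_\phi(Z^{-1})\,|Z|^{-n/2}\,dZ .
$$
Let $\phi$ run through an approximate identity at $1\in{\rm GL}_n$. Then $c_\phi\to c$ pointwise and $|c_\phi|\ll\xi$ uniformly. By dominated convergence the last equality holds with $c$ in place of $c_\phi$. In view of (13) and (15), this is the required formula. $\square$

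### 3.4. A positive integral

In this subsection and the next, $G={\rm SO}(2n)$, $I=I(\pi,\frac12)$ and $B=B^{\rm SO}$.

Let $\mathcal Z$ be the space of $n\times2n$ matrices. Let $\mathcal D$ be the space of compactly supported continuous maps $\mathcal Z\to I$, taken locally constant if $F$ is nonarchimedean. The group $G$ acts on $\mathcal D$ by $(gu)(z)(x)=u(zg)(xg)$, and it preserves the form
$$
[u,u']=\int_{\mathcal Z}B(u(z),u'(z))\,dz .
$$

**Lemma 3.** *Suppose that $B$ is positive semi-definite. Then for every $u\in\mathcal D$ the integral $\int_G[gu,u]\,dg$ converges absolutely and is nonnegative.*

This is not automatic: on a nonamenable group, an integrable function of positive type can have a negative integral.

*Proof.* For $g\in KtK$ with $t$ diagonal, put $\|g\|=\prod_{i=1}^n\max(|t_i|,|t_i|^{-1})$. This is the operator norm of $g$ on $\wedge^nF^{2n}$, squared if $F=\mathbb C$. An operator norm dominates the eigenvalues. So the diagonal part $t$ in the Iwasawa decomposition of any element of $Kg$ satisfies $\|t\|\le\|g\|$. Using $\delta(t)^{1/2}=\prod_i|t_i|^{n-i}$ and (11), we deduce that
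$$
\|g\|^{1-n}\le\Xi(g),\qquad |B(gf,f')|\ll\|g\|^{\frac12+\beta}\,\Xi(g). \tag{17}
$$
Moreover, if $Q$ is a compact set of $d\times2n$ matrices, then
$$
{\rm vol}(Q\cap Qg^{-1})\ll\|g\|^{-d}. \tag{18}
$$
To check this we may assume that $Q$ is $K$-stable and $g$ is diagonal, and then enlarge $Q$ to a box.

Put $A(g)=\|g\|^{\beta-\frac12}\,\Xi(g)$. Since $\beta<\frac12$, (C) shows that $A\Xi$ is integrable. By (17) and (18),
$$
|[gu,u]|\ll A(g)\,\Xi(g),
$$
uniformly for $u$ with support in a fixed compact set and values in a fixed bounded set. This proves convergence.

Separate the first row of $z$ from the others, writing $\mathcal Z=F^{2n}\times\mathcal Z'$. By partitions of unity on the two factors and dominated convergence, it suffices to treat a finite sum
$$
u=\sum_{i=1}^rp_i\otimes q_i,\qquad p_i\in C_c(F^{2n})\otimes I,\quad q_i\in C_c(\mathcal Z').
$$
The $L^2$ inner product and $B$ define a positive semi-definite invariant form on $C_c(F^{2n})\otimes I$. Let $\sigma$ be the unitary representation of $G$ on its separated completion, and let $\tau$ be the representation on $L^2(\mathcal Z')$. Then
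$$
[gu,u]=\sum_{i,k}a_{ik}(g)\,(\tau(g)q_i,q_k),\qquad a_{ik}(g)=(\sigma(g)p_i,p_k).
$$
By (17) and (18) with $d=1$, we have $|a_{ik}|\ll A$. By the same estimates with $d=n-1$, the coefficients of compactly supported continuous vectors of $\tau$ are $\ll\Xi$. So $\tau$ is tempered by (A) and (C). In other words, $\tau$ extends to a representation of the reduced $C^*$-algebra $C_r^*(G)$.

Let $R$ be the right regular representation. If $|a|\le A'$ with $A'$ integrable and bi-$K$-invariant, then
$$
\|R(a)\|\le\int_GA'(g)\,\Xi(g)\,dg .
$$
Indeed, $|(R(a)h,h')|\le(R(A')|h|,|h'|)$ for $h,h'\in L^2(G)$. On the right we may replace $|h|$ and $|h'|$ by their $K$-averages, and then apply (B).

Consequently the truncations of $a_{ik}$ to the sets $\|g\|\le N$ converge, as $N\to\infty$, to elements $\mathbf a_{ik}\in C_r^*(G)$. For $h_1,\dots,h_r\in C_c(G)$,
$$
\sum_{i,k}(R(\mathbf a_{ik})h_i,h_k)=\Big\|\sum_i\int_Gh_i(g)\,\sigma(g)p_i\,dg\Big\|^2\ge0 .
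$$
Thus the matrix with $(k,i)$ entry $\mathbf a_{ik}$ is a positive element of $M_r(C_r^*(G))$. Its image under $\tau$ is positive as well, and so
$$
\int_G[gu,u]\,dg=\sum_{i,k}(\tau(\mathbf a_{ik})q_i,q_k)\ge0. \qquad\square
$$

### 3.5. The orthogonal group

**Proposition 2.** *If $B$ is positive semi-definite, then for every $e\in V$ we have $j(T)\ge0$ for almost all $T$.*

*Proof.* Let $\Omega\subset\mathcal Z\times({\rm GL}_n\backslash\mathcal X)$ be the open set of pairs $(z,x)$ for which $\langle x,z\rangle$ is invertible. Put $z_T=(1,T)$ and $T(z)=\frac12\langle z,z\rangle$. We claim that
$$
G\times{\rm Sym}\longrightarrow\Omega,\qquad(g,T)\longmapsto(z_Tg,x_0g), \tag{19}
$$
is an isomorphism of analytic manifolds. To construct its inverse, normalize $x$ by $\langle x,z\rangle=1$ and put $T=T(z)$. Then $z'=z-Tx$ satisfies $\langle z',z'\rangle=0$ and $\langle x,z'\rangle=1$. Hence the matrix $g$ with upper half $z'$ and lower half $x$ lies in ${\rm O}(2n)$. It is the unique solution of $z_Tg=z$, $x_0g=x$. It lies in $G$ because $x\in x_0G$ and the stabilizer of $x_0$ in ${\rm O}(2n)$ is $U$. This proves the claim.

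Choose a nonnegative $\kappa\in C_c^\infty(G)$ with integral one, and a real $\eta\in C_c^\infty({\rm Sym})$. Let $\zeta\in C_c^\infty(\Omega)$ correspond to $\kappa\otimes\eta$ under (19). Define
$$
\Theta(z,x)=|\langle x,z\rangle|^{-n/2}\,\pi(\langle x,z\rangle)e,\qquad
u(z)(x)=\zeta(z,x)\,\Theta(z,x),
$$
with $u$ extended by zero off $\Omega$. Since $\frac12+\rho=\frac n2$, we have $u\in\mathcal D$. The function $\Theta$ is $G$-invariant, so (12) gives
$$
[gu,u]=\int_{\mathcal Z}\oint\!\!\oint\zeta(zg,xg)\,\zeta(z,y)\,\mathcal K(z,x,y)\,dx\,dy\,dz,
$$
where
$$
\mathcal K(z,x,y)=\big(\pi(\langle y,x\rangle)\,\iota\,\Theta(z,x),\Theta(z,y)\big)\,|\langle y,x\rangle|^{1-\frac n2}.
$$
We integrate over $g$, then over $x$, and then over $(z,y)$.

First, (19) shows that $\int_G\zeta(zg,xg)\,dg=\eta(T(z))$ for $(z,x)\in\Omega$. This does not depend on $x$.

Second, for $(z,y)\in\Omega$ with $j^*(T(z))<\infty$,
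$$
\oint\mathcal K(z,x,y)\,dx=|\langle y,z\rangle|^{1-n}\,j(T(z)). \tag{20}
$$
Indeed, both sides are $G$-invariant, and both are multiplied by $|a|^{1-n}$ when $y$ is replaced by $ay$. So we may take $(z,y)=(z_T,x_0)$. For $x=(1,Y)$ we then have $\langle y,x\rangle=\langle y,z\rangle=1$ and $\langle x,z\rangle=T+Y$, and (20) is the definition (15).

Third, since $2\rho=n-1$, the expression $|\langle y,z\rangle|^{1-n}\,dy\,dz$ defines a $G$-invariant measure on $\Omega$ with positive continuous density. In the coordinates (19) it therefore equals $\omega(T)\,dg\,dT$ for a positive continuous function $\omega$.

Altogether,
$$
\int_G[gu,u]\,dg=\int_{\rm Sym}\eta(T)^2\,j(T)\,\omega(T)\,dT .
$$
The same computation with absolute values bounds the fourfold integral by a multiple of $\int\eta^2j^*\omega$. This is finite by Proposition 1, which justifies the changes in the order of integration.

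By Lemma 3 the left-hand side is nonnegative. Since $\eta$ is arbitrary and $j\omega$ is locally integrable, $j\ge0$ almost everywhere. $\square$

*Remark.* For $n=2$ the proposition is transparent. If $J$ spans ${\rm Alt}$, then $\iota\pi(J)$ is a scalar, and the hypothesis says that it is positive. For invertible $T$, the value $j(T)$ is then a positive multiple of the integral of $(\pi(t)e,e)$ over the abelian group $F[J^{-1}T]^*/F^*$.

### 3.6. Proof of Lemma 2

Replacing $\iota$ by $b^{-1}\iota$ divides both $B^{\rm SO}$ and $B^{\rm Sp}$ by $b$, so we may assume that $b=1$. By (14) there are $e$ and $\alpha$ with $B^{\rm Sp}(f_\alpha,f_\alpha)\ne0$. Propositions 1 and 2 show that this number is a positive multiple of $\varepsilon$. A suitable scalar multiple $f$ of $f_\alpha$ then satisfies $B^{\rm Sp}(f,f)=\varepsilon$. $\square$
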